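\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The L\'opez-Aguayo--Luca binomial sums]{Nonintegrality of\\ the L\'opez-Aguayo--Luca binomial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B65; Secondary 11N37, 11J54}

\begin{abstract}
L\'opez-Aguayo and Luca conjectured that $S_r(n)=\sum_{k=0}^n\frac{k}{k+r}\binom nk$ is never an integer. They proved this for $n<r$, and Luca and Pomerance showed that the $n$ for which it fails for some $r$ have density zero. For large $r$, we prove the conjecture in the range $n\leq r^{c\log r/\log\log r}$, which goes beyond every fixed power of $r$. We also show that there are at most $x^{1-(1/2+o(1))\log\log\log x/\log\log x}$ counterexamples $(n,r)$ with $n\leq x$, and we save a power of $x$ once $r$ exceeds any fixed positive power of $\log x$. The conjecture in full remains open.
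\end{abstract}

\maketitle

\section{Introduction}

\noindent
The \emph{harmonic numbers} $1+\frac12+\cdots+\frac1n$ are not integers for $n>1$, as Theisinger showed in 1915. The familiar proof finds a prime that occurs in one denominator to a higher power than in all the others. When a sum of fractions carries binomial coefficients, its numerators may cancel that prime, and the question becomes much harder.

\smallskip
\noindent
A model case is $\sum_{k=0}^n\frac1{k+1}\binom nk=\frac{2^{n+1}-1}{n+1}$. Here nonintegrality is the classical fact that no $m>1$ divides $2^m-1$. On integers that divide the corresponding term of a recurrence, see \cite{LT} and \cite{Sa}.

\smallskip
\noindent
Our notation is the following. The positive integers form the set $\mathbb N^+$, the letters $p,q$ stand for primes, and $\equiv_m$ means congruence modulo $m$. For odd $b$, the multiplicative order of $2$ modulo $b$ is $\ell(b)$. We write $\|y\|$ for the distance from $y$ to the nearest integer, and we put
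$$L(x)=\exp\left(\frac{\log x\,\log\log\log x}{\log\log x}\right).$$

\smallskip
\noindent
The sums to be studied are, for $n,r\in\mathbb N^+$,
$$S_r(n):=\sum_{k=0}^n\frac{k}{k+r}\binom nk .$$
Call the pair $(n,r)$ \emph{exceptional} if $S_r(n)$ is an integer. L\'opez-Aguayo and Luca \cite{LL} proposed the following (see also \cite{LA}).

\begin{conjecture}\label{conj}
There are no exceptional pairs.
\end{conjecture}

\noindent
They proved this for $n<r$. For all $n$, it is known when $r\leq4$ by \cite{LA}, $r\leq 6$ by \cite{LL}, $r\leq10$ by \cite{Th}, and $r\leq22$ by the work of Laishram, L\'opez-Aguayo, Pomerance and Thongjunthug \cite{LLPT}. The last paper also shows that the upper density of the $n$ with $(n,r)$ exceptional decays faster than any power of $1/r$. Luca and Pomerance \cite{LP} then proved that the $n$ occurring in any exceptional pair have density zero, with a saving of an arbitrary power of $\log x$ in their counting function.

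\smallskip
\noindent
We do not settle Conjecture \ref{conj} in full. We prove it in a superpolynomial range, and we give much stronger bounds for the exceptions outside that range.

\begin{theorem}\label{range}
If $r$ is sufficiently large, then $S_r(n)$ is not an integer for
$$1\leq n\leq\exp\left(\frac{(\log r)^2}{2000\log\log r}\right).$$
\end{theorem}

\begin{theorem}\label{count}
The following hold as $x\to\infty$.
\begin{enumerate}
\item[(a)] There are at most $x/L(x)^{1/2+o(1)}$ exceptional pairs $(n,r)$ with $n\leq x$.
\item[(b)] For fixed $B>0$, at most $x^{\frac{2B+2}{3B+2}+o(1)}$ of them have $r\geq(\log x)^B$.
\end{enumerate}
\end{theorem}

\noindent
Section 2 converts integrality into divisibility conditions and proves an estimate for integer points near a curve. That estimate follows Konyagin's method \cite{K} for prime factors of binomial coefficients. Van Doorn and Tang \cite{DT} used the same method, in a range of the same shape, to find a prime between $r$ and $2r$ that divides a product of $r$ consecutive integers. We need such a prime that also survives cancellation against the numerator. Section 3 finds one, and proves Theorem \ref{range}, along the lines of
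$$\text{\emph{sorting primes by order or index}}\;+\;\text{\emph{points near curves}}.$$
Section 4 uses Theorem \ref{range} to reduce the count of pairs to a count in one variable. The tools for the latter, which come from Pomerance \cite{Po} and from Luca and Tron \cite{LT}, are set up in Section 5. Theorem \ref{count} is proved in Section 6, and Section 7 records what is left of the conjecture.

\section{Preliminary results}

\noindent
We quote two theorems. \emph{Sylvester's theorem} says that a product of $n$ consecutive integers, each larger than $n$, has a prime factor larger than $n$. \emph{Huxley's theorem} \cite{H} says that, for fixed $\frac7{12}<\alpha<1$, the number of primes in $(y,y+y^\alpha]$ is asymptotic to $y^\alpha/\log y$.

\smallskip
\noindent
Given $(n,r)$ and $1\leq j\leq r$, write
$$n+j=a_jb_j,$$
where all prime factors of $a_j$ are at most $r$ and all prime factors of $b_j$ exceed $r$. The first two lemmas below are essentially in \cite{LL} and \cite{LLPT}. Their proofs are short, so we include them.

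\begin{lemma}\label{div}
If $(n,r)$ is exceptional, then $b_j$ divides $2^{n+j}-1$ for $1\leq j\leq r$.
\end{lemma}
\begin{proof}
Substituting $z=1+y$ in an integral gives
\begin{equation}\label{id}
\begin{split}
2^n-S_r(n)&=\sum_{k=0}^n\frac r{k+r}\binom nk=r\int_0^1y^{r-1}(1+y)^n\,dy\\
&=r\int_1^2(z-1)^{r-1}z^n\,dz=\sum_{j=1}^r(-1)^{r-j}\,r\binom{r-1}{j-1}\frac{2^{n+j}-1}{n+j}.
\end{split}
\end{equation}
A prime $p>r$ that divides $n+j$ divides no other denominator in the last sum. Hence the $j$-th term is $p$-integral. Its coefficient $r\binom{r-1}{j-1}$ divides $r!$, so it is prime to $p$.
\end{proof}

\begin{lemma}\label{small}
If $(n,r)$ is exceptional, then $2\leq r\leq n$. If moreover $r$ is sufficiently large, then $n>r^{17/10}$.
\end{lemma}
\begin{proof}
For $r=1$, Lemma \ref{div} says that $m=n+1$ divides $2^m-1$. The least prime factor $p$ of $m$ is then odd, and $\ell(p)$ divides $\gcd(m,p-1)=1$. This is impossible.

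Suppose $n<r$. By Sylvester's theorem, some prime $p>n$ divides $k+r$ with $1\leq k\leq n$. It divides no other integer in $[r,r+n]$, and it does not divide $\binom nk$. So exactly one term of the first sum in \eqref{id} fails to be $p$-integral, a contradiction.

Now let $n\geq r$. If $n+j=p$ were prime for some $1\leq j\leq r$, Lemma \ref{div} would give $2^p\equiv_p1$, whereas $2^p\equiv_p2$. Thus $(n,n+r]$ contains no prime. Since $\frac{10}{17}>\frac7{12}$, Huxley's theorem gives $r<n^{10/17}$ when $r$ is large.
\end{proof}

\begin{lemma}\label{orders}
For $d\in\mathbb N^+$, at most $d$ odd primes $p$ have $\ell(p)=d$, and each of them satisfies $p\equiv_d1$.
\end{lemma}
\begin{proof}
Their product divides $2^d-1$, and $\ell(p)$ divides $p-1$.
\end{proof}

\noindent
The next two lemmas are a self-contained version of Konyagin's argument \cite{K}. We need it uniformly in an arithmetic progression.

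\begin{lemma}\label{box}
Let $s,\Lambda\in\mathbb N^+$, and let $y_1,\dots,y_{2s}$ be distinct integers in $[0,\Lambda-1]$. There are integers $z_1,\dots,z_{2s}$ such that
$$\sum_iz_iy_i^h=0\quad(0\leq h<s),\qquad \sum_iz_iy_i^s\neq0,\qquad\sum_i|z_i|\leq\Lambda^{2s}.$$
\end{lemma}
\begin{proof}
Note that $2s\leq\Lambda$; we read $0^0$ as $1$. For a vector $c\in\{0,\dots,\Lambda^s\}^{2s}$, each of the $s$ sums $\sum_ic_iy_i^h$ with $h<s$ lies in $[0,\Lambda^{2s}]$. Since $(\Lambda^s+1)^{2s}>(\Lambda^{2s}+1)^s$, two vectors have the same sums. Let $c\neq0$ now denote their difference, so that $|c_i|\leq\Lambda^s$.

Let $k$ be the least exponent with $\sum_ic_iy_i^k\neq0$. Then $k\geq s$ by construction, and $k\leq 2s-1$ because a Vandermonde matrix is invertible. The integers $z_i=c_iy_i^{k-s}$ satisfy the first two requirements, and $\sum_i|z_i|\leq2s\Lambda^{2s-1}\leq\Lambda^{2s}$.
\end{proof}

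\noindent
From here to the end of Section 3, put
$$H=r^{9/10},\qquad\sigma=\frac{\log r}{2000\log\log r}.$$

\begin{lemma}\label{near}
Let $r$ exceed a suitable absolute constant, and let $u$ be an integer with $1\leq u\leq2\sqrt r$. Let $F(t)=A/t$ or $F(t)=A/(t(t-1))$, where $A>0$ and
$$r^{1/11}\leq F(r)\leq r^\sigma .$$
Then at most $H/(u(\log r)^3)$ integers $t\in(r,r+H]$ satisfy $t\equiv_u1$ and $\|F(t)\|\leq r^{-1/10}$.
\end{lemma}
\begin{proof}
Put $M=F(r)$, $\theta=r^{-1/20}$ and $\Lambda=\lceil(\log r)^4\rceil$. In the first case $|F^{(k)}(t)|/k!=At^{-k-1}$. In the second case this quantity is
$$A\big((t-1)^{-k-1}-t^{-k-1}\big)=(k+1)A\xi^{-k-2}$$
for some $\xi\in(t-1,t)$. Since $H\log r=o(r)$, in both cases
\begin{equation}\label{der}
\tfrac12Mr^{-k}\leq\frac{|F^{(k)}(t)|}{k!}\leq2(k+1)Mr^{-k}\qquad(r\leq t\leq r+2H,\ \ 0\leq k\leq\log r).
\end{equation}

We first choose the order of a derivative. Let $s$ be the least positive integer with $M(u/r)^s\leq\theta$. As $u/r\leq r^{-1/3}$, we have $s\leq4\sigma$. As $\Lambda\leq(\log r)^5$, it follows that
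\begin{equation}\label{lam}
\Lambda^s\leq r^{1/100},\qquad 6s\leq\log r.
\end{equation}

Next we choose a step. Let $v$ be the largest positive multiple of $u$ with $\beta:=M(v/r)^s\leq\theta$. Since $2v$ fails this condition,
\begin{equation}\label{beta}
r^{-6/100}\leq2^{-s}\theta<\beta\leq r^{-5/100}.
\end{equation}
If $s=1$, then $v/r\leq\theta/M\leq r^{-1/20-1/11}$. If $s\geq2$, minimality gives $(v/r)^s<(u/r)^{s-1}$, so $v/r<(u/r)^{1/2}\leq r^{-1/6}$. Either way $v\leq r^{7/8}$, and in particular $v\Lambda\leq H$.

We claim that, for any $t_0\in(r,r+H]$, fewer than $2s$ of the points $t=t_0+vy$ with $y\in\{0,\dots,\Lambda-1\}$ satisfy $\|F(t)\|\leq r^{-1/10}$. Suppose that $y_1,\dots,y_{2s}$ give such points. Take $z_i$ from Lemma \ref{box}, and set
$$\Sigma=\sum_iz_iF(t_0+vy_i),\qquad\mu=\sum_iz_iy_i^s .$$
Then $1\leq|\mu|\leq\Lambda^{3s}$. Because the $z_i$ are integers,
\begin{equation}\label{upper}
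\|\Sigma\|\leq\Lambda^{2s}r^{-1/10}\leq r^{-8/100}.
\end{equation}
On the other hand, the terms of degree below $s$ cancel in Taylor's formula. Thus
$$\Sigma=\mu v^s\frac{F^{(s)}(t_0)}{s!}+E,\qquad |E|\leq2(s+2)\Lambda^{3s+1}\,\frac vr\,\beta\leq\frac\beta4,$$
by \eqref{der}, \eqref{lam} and $v/r\leq r^{-1/8}$. The main term has absolute value between $\beta/2$ and $2(s+1)\Lambda^{3s}\beta$. By \eqref{lam} and \eqref{beta},
$$\tfrac14r^{-6/100}\leq|\Sigma|\leq 3(s+1)r^{-2/100}<\tfrac12.$$
Hence $\|\Sigma\|=|\Sigma|$, which contradicts \eqref{upper}. This proves the claim.

The class $1$ modulo $u$ splits into $v/u$ classes modulo $v$. The part of each class lying in $(r,r+H]$ can be cut into at most $H/(v\Lambda)+2\leq3H/(v\Lambda)$ blocks of at most $\Lambda$ consecutive terms. By the claim, the number to be estimated is at most
$$\frac vu\cdot\frac{3H}{v\Lambda}\cdot2s\leq\frac H{u(\log r)^3}.$$
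\end{proof}

\section{Main result on the sums $S_r(n)$ for large $r$}

\noindent
A prime $q$ slightly larger than $r$ can be missing from the denominator of \eqref{id} for two reasons. Either it divides no $n+j$, or it is cancelled by $2^{n+j}-1$. Each reason places $q$ near a curve as in Lemma \ref{near}. In the second case the curve depends on $\ell(q)$, so a great many curves occur. However, each of them confines $q$ to a progression of its own, and the sum over all curves costs only a factor $\log r$.

\begin{proof}[Proof of Theorem \ref{range}]
Suppose $(n,r)$ is exceptional, $r$ is large and $n\leq r^\sigma$. Lemma \ref{small} gives $n>r^{17/10}$. We split the primes $q\in(r,r+H]$ into four classes.

\smallskip
\noindent
(A) Suppose $q$ divides none of $n+1,\dots,n+r$. Then the least nonnegative residue of $n$ modulo $q$ is below $q-r\leq H$. Therefore $\|n/q\|\leq H/r=r^{-1/10}$. Apply Lemma \ref{near} with $u=1$ and $F(t)=n/t$, for which $r^{7/10}\leq F(r)\leq n$. This class has at most $H/(\log r)^3$ primes.

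\smallskip
\noindent
Every remaining prime $q$ divides some $n+j$ with $1\leq j\leq r$. By Lemma \ref{div}, $\ell(q)$ also divides $n+j$. The numbers $q$ and $\ell(q)$ are coprime and $j<q$, so
\begin{equation}\label{key}
\left\|\frac n{q\,\ell(q)}\right\|\leq\frac j{q\,\ell(q)}<\frac1{\ell(q)}.
\end{equation}

\smallskip
\noindent
(B) Suppose $\ell(q)<r^{1/10}$. By Lemma \ref{orders}, there are at most $r^{1/5}$ such primes.

\smallskip
\noindent
(C) Suppose $r^{1/10}\leq\ell(q)\leq\sqrt r$. Fix the order $u=\ell(q)$, and take $F(t)=n/(ut)$. Then $q\equiv_u1$, and $\|F(q)\|\leq r^{-1/10}$ by \eqref{key}. Also $r^{1/5}\leq F(r)\leq n$. By Lemma \ref{near}, the number of primes in this class is at most
$$\sum_{u\leq\sqrt r}\frac H{u(\log r)^3}\leq\frac H{(\log r)^2}.$$

\smallskip
\noindent
(D) Suppose $\ell(q)>\sqrt r$. This time fix the index $u=(q-1)/\ell(q)$. Again $q\equiv_u1$, and $u\leq2\sqrt r$. With $W=\lfloor r^{2/5}\rfloor$, take
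$$F(t)=\frac{Wnu}{t(t-1)}.$$
Then $F(q)=Wn/(q\,\ell(q))$, so \eqref{key} gives $\|F(q)\|\leq Wr^{-1/2}\leq r^{-1/10}$. Also $\frac12r^{1/10}\leq F(r)\leq n$. Lemma \ref{near} applies, and summing over $u\leq2\sqrt r$ gives at most $H/(\log r)^2$ primes.

\smallskip
\noindent
Altogether, $(r,r+H]$ contains $O(H/(\log r)^2)$ primes. By Huxley's theorem it contains $(1+o(1))H/\log r$ primes. This contradiction proves the theorem.
\end{proof}

\section{The reduction on the exceptional pairs}

\noindent
Theorem \ref{range} makes $r$ so small, compared with $n$, that we can afford to fix it together with one index $j$ and the factor $a_j$. Only $b_j$ is then left to count. The index must be chosen so that $a_j$ is small, and for this we use a device of Erd\H{o}s \cite{E}.

\begin{lemma}\label{erdos}
For $r\geq2$, there is a set $J\subseteq\{1,\dots,r\}$ with $|J|\geq r/3$ such that $\prod_{j\in J}a_j$ divides $(r-1)!$.
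\end{lemma}
\begin{proof}
For each $p\leq r$, delete one index $j_p$ for which $n+j_p$ is divisible by the highest power of $p$. At least $r-\pi(r)\geq r/3$ indices remain. For $j\neq j_p$, any power of $p$ dividing $n+j$ also divides $j-j_p$. Finally, $\prod_{j\neq j_p}|j-j_p|=(j_p-1)!\,(r-j_p)!$ divides $(r-1)!$.
\end{proof}

\noindent
Let $x$ be large and put $R=\exp((\log x)^{2/3})$. The two parts of Theorem \ref{count} are treated together, with the parameters
\begin{equation}\label{par}
\text{(a)}\quad\varepsilon=\frac{\log\log\log x}{2\log\log x},\ \ K=\frac C\varepsilon;
\qquad\qquad
\text{(b)}\quad\varepsilon=\frac B{2B+2},\ \ K=C_B.
\end{equation}
Here $C$ is a large absolute constant, and $C_B$ is large in terms of $B$. In both cases $0<\varepsilon<\frac12$. Define
$$\Psi(m)=\sum_{p\mid m}p^{2\varepsilon-1}.$$
Let $r\geq2$, and let $a\in\mathbb N^+$ have no prime factor above $r$. Denote by $\mathcal B(r,a)$ the set of positive integers $b\leq2x$ such that
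\begin{equation}\label{setB}
\text{all prime factors of $b$ exceed $r$},\qquad b\mid2^{ab}-1,\qquad\Psi(ab)\leq K.
\end{equation}

\begin{theorem}\label{red}
In either part of Theorem \ref{count}, the number of pairs to be counted is at most
$$R^8\max_{r,a}|\mathcal B(r,a)|.$$
\end{theorem}
\begin{proof}
Let $(n,r)$ be one of these pairs. By Lemma \ref{small}, $r\geq2$ and $n+r\leq2x$. Theorem \ref{range} gives $r\leq R$, because $(\log r)^2/(2000\log\log r)>\log x$ when $r>R$. We claim that at most $r/6$ indices $j$ have $\Psi(n+j)>K$.

In case (a), we show that $\Psi(m)\leq K$ for every $m\leq2x$. Put $z=\log x$, so that $z^{2\varepsilon}=\log z$. The integer $m$ has $O(z/\log z)$ prime factors above $z$, and each contributes at most $(\log z)/z$. The primes up to $\sqrt z$ contribute at most
$$z^\varepsilon\sum_{p\leq\sqrt z}\frac1p\ll\sqrt{\log z}\,\log\log z\ll\frac1\varepsilon.$$
By Chebyshev's bound and partial summation, the remaining primes contribute at most
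$$\frac2{\log z}\sum_{p\leq z}p^{2\varepsilon-1}\log p\ll\frac{z^{2\varepsilon}}{\varepsilon\log z}=\frac1\varepsilon.$$

In case (b), we average over $j$. A prime $p\leq r$ divides at most $2r/p$ of the numbers $n+j$. A prime $p>r$ divides at most one of them, and at most $2r\log x\leq2r^{1+1/B}$ such primes occur. Since $2\varepsilon(1+1/B)=1$,
$$\sum_{j=1}^r\Psi(n+j)\leq2r\sum_pp^{2\varepsilon-2}+\sum_{1\leq i\leq2r^{1+1/B}}i^{2\varepsilon-1}\ll_Br.$$
This gives the claim when $C_B$ is large enough.

Thus at least $r/6$ indices in the set $J$ of Lemma \ref{erdos} have $\Psi(n+j)\leq K$. The product of the corresponding $a_j$ is at most $r^r$, so one of them satisfies $a_j\leq r^6$. For that index, Lemma \ref{div} shows that $b_j\in\mathcal B(r,a_j)$. The pair $(n,r)$ is determined by $(r,j,a_j,b_j)$, and there are at most $R^8$ choices for the first three entries.
\end{proof}

\section{Further preliminary results}

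\noindent
Three lemmas are needed to estimate $|\mathcal B(r,a)|$. The first is Rankin's method as Pomerance \cite{Po} applies it to pseudoprimes.

\begin{lemma}\label{rankin}
Put $c=(1-2^{2\varepsilon-1})^{-1}$ and $Q=\exp(3\varepsilon^{-1}e^{cK})$. If $T\in\mathbb N^+$ and $\Psi(T)\leq K$, then for every $y>0$ the number $2^T-1$ has at most $Qy^{1-\varepsilon}$ divisors up to $y$.
\end{lemma}
\begin{proof}
We use $-\log(1-w)\leq w/(1-w)$ for $0<w<1$. Each prime factor $p$ of $2^T-1$ has $p^{\varepsilon-1}\leq3^{-1/2}$. So the number of divisors up to $y$ is at most
$$\sum_{k\mid2^T-1}\Big(\frac yk\Big)^{1-\varepsilon}\leq y^{1-\varepsilon}\prod_{p\mid2^T-1}(1-p^{\varepsilon-1})^{-1}\leq y^{1-\varepsilon}\exp\Big(3\sum_{p\mid2^T-1}p^{\varepsilon-1}\Big).$$
Group these primes by their order $d$, which divides $T$. By Lemma \ref{orders},
$$\sum_{p\mid2^T-1}p^{\varepsilon-1}\leq\sum_{d\mid T}\sum_{i=1}^d(id)^{\varepsilon-1}\leq\frac1\varepsilon\sum_{d\mid T}d^{2\varepsilon-1}\leq\frac1\varepsilon\prod_{p\mid T}(1-p^{2\varepsilon-1})^{-1}\leq\frac{e^{cK}}\varepsilon.$$
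\end{proof}

\begin{lemma}\label{radical}
The number of positive integers $b\leq2x$ with a prescribed set of prime factors is at most $\exp(O(\log x/\log\log x))$, uniformly in that set.
\end{lemma}
\begin{proof}
If there is any such $b$, the set $\mathcal P$ has $O(\log x/\log\log x)$ elements. With $\eta=1/\log\log x$, the number in question is at most
$$(2x)^\eta\prod_{p\in\mathcal P}(1-p^{-\eta})^{-1}.$$
A factor with $p\geq\sqrt{\log x}$ is less than $3$. There are at most $\sqrt{\log x}$ other factors, and each is $O(\log\log x)$.
\end{proof}

\noindent
The last lemma adapts the classification of self-Fibonacci divisors by Luca and Tron \cite{LT}, which Sanna \cite{Sa} extended to Lucas sequences.

\begin{lemma}\label{shape}
Let $b\in\mathcal B(r,a)$, and write $b=kt$ with $t=\gcd(b,\ell(b))$. Then $k$ divides $2^{at}-1$. Moreover, the set of prime factors of $b$ is determined by $k$ and $r$.
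\end{lemma}
\begin{proof}
By \eqref{setB}, $\ell(b)$ divides $ab$. As $a$ and $b$ are coprime, $\ell(b)$ divides $at$. Hence $b$, and with it $k$, divides $2^{at}-1$.

Let $\mathcal P$ be the smallest set of primes that contains the prime factors of $k$ and obeys this rule: if $p\in\mathcal P$, then every prime $q>r$ dividing $\ell(p)$ lies in $\mathcal P$. This set depends only on $k$ and $r$. The prime factors of $b$ obey the same rule, because $\ell(p)$ divides $ab$ for $p\mid b$, and $a$ has no prime factor above $r$. So every prime in $\mathcal P$ divides $b$.

Suppose that some prime factor of $b$ lies outside $\mathcal P$. Let $q$ be the largest one, and let $q^e$ be its exact power in $b$. Since $q\nmid k$, the power $q^e$ divides $t$, and hence divides $\ell(b)$. Now $\ell(b)$ is the least common multiple of the $\ell(p^f)$, taken over the exact prime powers $p^f$ in $b$. So $q^e$ divides one of the $\ell(p^f)$, which in turn divides $p^{f-1}\ell(p)$. This rules out $p=q$, and it gives $q\mid\ell(p)$. Then $p>q$, so $p\in\mathcal P$, and the rule puts $q$ in $\mathcal P$. This is a contradiction.
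\end{proof}

\section{Proof of Theorem \ref{count}}

\noindent
In view of Theorem \ref{red}, it remains to prove the following estimate.

\begin{theorem}\label{Bbound}
In both cases of \eqref{par}, and uniformly in $r$ and $a$,
$$|\mathcal B(r,a)|\leq x^{1/(1+\varepsilon)}L(x)^{o(1)}.$$
\end{theorem}
\begin{proof}
Write each $b\in\mathcal B(r,a)$ as $b=kt$, as in Lemma \ref{shape}, and put $Y=x^{\varepsilon/(1+\varepsilon)}$.

If $t>Y$, then $k\leq2x/Y=2x^{1/(1+\varepsilon)}$. By Lemmas \ref{shape} and \ref{radical}, each value of $k$ arises from at most $\exp(O(\log x/\log\log x))=L(x)^{o(1)}$ values of $b$.

If $t\leq Y$, we fix $t$ instead. Then $k$ is a divisor of $2^{at}-1$ with $k\leq2x/t$, and $\Psi(at)\leq\Psi(ab)\leq K$. By Lemma \ref{rankin}, the number of such $b$ is at most
$$Q\sum_{t\leq Y}\Big(\frac{2x}t\Big)^{1-\varepsilon}\leq\frac{2Q}\varepsilon\,x^{1-\varepsilon}Y^\varepsilon=\frac{2Q}\varepsilon\,x^{1/(1+\varepsilon)}.$$
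In case (b), the factor $2Q/\varepsilon$ depends only on $B$. In case (a), $c$ is bounded and $K=o(\log\log x)$, so $\log Q=(\log x)^{o(1)}$. In both cases $2Q/\varepsilon=L(x)^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Since $R^8=L(x)^{o(1)}$, Theorems \ref{red} and \ref{Bbound} bound the number of pairs by $x^{1/(1+\varepsilon)}L(x)^{o(1)}$. In case (a), $x^\varepsilon=L(x)^{1/2}$ and $\varepsilon\to0$, so the bound is $x/L(x)^{1/2+o(1)}$. In case (b), $\frac1{1+\varepsilon}=\frac{2B+2}{3B+2}$ and $L(x)=x^{o(1)}$.
\end{proof}

\section{Conclusions and Remarks}

\noindent
Any counterexample to Conjecture \ref{conj} must now have $r$ smaller than every fixed power of $n$, apart from finitely many pairs for each power. More precisely, we have the following.

\begin{corollary}
Every exceptional pair with $n$ sufficiently large satisfies
$$23\leq r\leq\exp\big(45\sqrt{\log n\,\log\log n}\big).$$
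\end{corollary}
\begin{proof}
The lower bound is the result of \cite{LLPT}. The upper bound is clear for bounded $r$. For large $r$, Theorem \ref{range} and $r\leq n$ give $(\log r)^2<2000\log n\,\log\log n$.
\end{proof}

\begin{remark}
The constant $2000$ has not been optimized. The shape of the range comes from \eqref{lam}. The argument uses a derivative of order about $\log n/\log r$, and each order costs a power of $\log r$ in Lemma \ref{box}.
\end{remark}

\begin{remark}
Apart from the case $n<r$, integrality entered only through Lemma \ref{div}. So we have used nothing about the primes $p\leq r$ in the denominator of $S_r(n)$. Our arguments do not show that the exceptional pairs are finite in number, even for a single $r\geq23$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DT} W. van Doorn and Q. Tang, \emph{Consecutive integers free of certain prime factors}, preprint, 2026.

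\bibitem{E} P. Erd\H{o}s, \emph{On consecutive integers}, Nieuw Arch. Wisk. (3) \textbf{3} (1955), 124--128.

\bibitem{H} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.

\bibitem{K} S. V. Konyagin, \emph{Estimates of the least prime factor of a binomial coefficient}, Mathematika \textbf{46} (1999), 41--55.

\bibitem{LLPT} S. Laishram, D. L\'opez-Aguayo, C. Pomerance and T. Thongjunthug, \emph{Progress towards a nonintegrality conjecture}, Eur. J. Math. \textbf{6} (2020), 1496--1504.

\bibitem{LA} D. L\'opez-Aguayo, \emph{Non-integrality of binomial sums and Fermat's little theorem}, Math. Mag. \textbf{88} (2015), 231--234.

\bibitem{LL} D. L\'opez-Aguayo and F. Luca, \emph{Sylvester's theorem and the non-integrality of a certain binomial sum}, Fibonacci Quart. \textbf{54} (2016), 44--48.

\bibitem{LP} F. Luca and C. Pomerance, \emph{On a nonintegrality conjecture}, Eur. J. Math. \textbf{8} (2022), 634--639.

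\bibitem{LT} F. Luca and E. Tron, \emph{The distribution of self-Fibonacci divisors}, in: Advances in the Theory of Numbers, Fields Inst. Commun. \textbf{77}, Springer, 2015, 149--158.

\bibitem{Po} C. Pomerance, \emph{On the distribution of pseudoprimes}, Math. Comp. \textbf{37} (1981), 587--593.

\bibitem{Sa} C. Sanna, \emph{On numbers $n$ dividing the $n$th term of a Lucas sequence}, Int. J. Number Theory \textbf{13} (2017), 725--734.

\bibitem{Th} T. Thongjunthug, \emph{Nonintegrality of certain binomial sums}, Eur. J. Math. \textbf{5} (2019), 571--584.

\end{thebibliography}

\end{document}
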